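# A short proof of the Benanti–Valenti theorem on proper central exponent greater than two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benanti and Valenti showed that a variety of associative algebras in characteristic zero with proper central exponent greater than two contains one of nine explicit algebras. We deduce this from one lemma about paths on a cycle, and show that eight algebras suffice. Their theorem is stated as an equivalence, but the converse as printed is false. We give a counterexample and prove the correct converse.

## 1. Introduction

Algebras are associative, not necessarily unital, over a field $F$ of characteristic zero. Polynomials have no constant term. A polynomial is *central* for $A$ if all its values lie in the centre of $A$.

Following Regev [R], let $c_n^\delta(A)$ be the dimension of the space of multilinear central polynomials of degree $n$, modulo the identities of $A$. Since $f$ is central exactly when $[f,x_{n+1}]$ is an identity, this number depends only on the variety $\mathcal V=\operatorname{var}(A)$. The *proper central exponent* is
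$$\exp^\delta(\mathcal V)=\exp^\delta(A)=\limsup_n\sqrt[n]{c_n^\delta(A)}.$$
For PI-algebras, Giambruno and Zaicev proved that this is a limit and an integer [GZ3, GZ4].

Let $G=G_0\oplus G_1$ be the unital Grassmann algebra on generators $\gamma_1,\gamma_2,\dots$, and let $UT_n$ denote upper triangular matrices. The nine algebras of Benanti and Valenti are
$$\mathcal A_1=M_2(F),\qquad \mathcal A_2=\begin{pmatrix}G_0&G_1\\G_1&G_0\end{pmatrix},\qquad \mathcal A_3=\{x\in UT_4(F):x_{11}=x_{44}\},$$
$$\mathcal A_4=\{x\in UT_5(F):x_{11}=x_{55}=0\},\qquad \mathcal A_5=\{x\in UT_3(G):x_{11}=x_{33},\ x_{22}\in G_0\},$$
and, with $a,u\in G_0$ and $v\in G_1$,
$$\mathcal A_6=\begin{pmatrix}0&G_0&G_0&G_1&G_0\\0&G_0&G_0&G_1&G_0\\0&0&u&v&G_0\\0&0&v&u&G_1\\0&0&0&0&0\end{pmatrix},\qquad
\mathcal A_7=\begin{pmatrix}0&G_0&G_1&G_0&G_0\\0&u&v&G_0&G_0\\0&v&u&G_1&G_1\\0&0&0&G_0&G_0\\0&0&0&0&0\end{pmatrix},$$
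$$\mathcal A_8=\begin{pmatrix}a&G_0&G_1&G_0\\0&u&v&G_0\\0&v&u&G_1\\0&0&0&a\end{pmatrix},\qquad
\mathcal A_9=\begin{pmatrix}a&G_0&G_1&G_1\\0&u&v&G_1\\0&v&u&G_0\\0&0&0&a\end{pmatrix}.$$

### Previous results

Giambruno and Zaicev [GZ1] characterized ordinary PI-exponent greater than two by a list of five algebras. Giambruno, La Mattina and Polcino Milies [GLP] found the three minimal varieties with $\exp^\delta\ge2$.

The main theorem of Benanti and Valenti [BV1, Theorem 5.1] states that $\exp^\delta(\mathcal V)>2$ if and only if $\mathcal V$ contains some $\mathcal A_i$. Their proof treats the "only if" direction, and I know of no other proof of it. Analogues for gradings and involutions are in [BV2, BV3]; the latter states only this direction.

The "if" direction is false, because $\exp^\delta$ can increase on passing to a subvariety. We prove the "only if" direction in full, together with the converse that does hold.

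**Theorem.** *Let $\mathcal V$ be a variety over any field of characteristic zero.*

**(a)** *If $\exp^\delta(\mathcal V)>2$, then $\mathcal V$ contains one of $\mathcal A_1,\dots,\mathcal A_8$.*

**(b)** *We have $\operatorname{var}(\mathcal A_8)=\operatorname{var}(\mathcal A_9)$, and $\exp^\delta(\mathcal A_i)$ is $4$ for $i\le2$ and $3$ for $i\ge3$. Hence $\mathcal V$ contains one of $\mathcal A_1,\dots,\mathcal A_9$ if and only if some subvariety of $\mathcal V$ has $\exp^\delta>2$.*

**(c)** *The words "some subvariety of" cannot be omitted: $\operatorname{var}(UT_4(F))$ contains $\mathcal A_3$ and has $\exp^\delta=0$. No other list would allow their omission, since every variety lies in one with $\exp^\delta=0$.*

### What is new

The main contribution is the proof of (a). The proof in [BV1] uses six separate constructions of subquotients, several with parity subcases (Lemmas 4.1–4.6). To reconcile the subcases, it introduces six more algebras and computes T-ideals using generic matrices and Lewin's theorem (Lemma 3.2, Proposition 3.2, Remark 3.1). It ends with a case analysis of central values.

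Here one lemma replaces the constructions and the T-ideal computations. It compares a single coefficient in two evaluations of a polynomial. The case analysis is replaced by the fact that a nonzero central element has a nonzero diagonal Peirce component. No result of [BV1] is used.

The equality $\operatorname{var}(\mathcal A_8)=\operatorname{var}(\mathcal A_9)$ and the correction (c) are also not in [BV1]. The exponents in (b) are stated there.

### Background

The Grassmann envelope of a superalgebra $B$ is $G(B)=G_0\otimes B^{(0)}\oplus G_1\otimes B^{(1)}$. We use the following standard facts, for $F$ algebraically closed. Both are also used in [BV1].

**Structure theory** ([K]; see [GZ2, Chapter 3]). Every proper variety is generated by $G(B)$ for some finite-dimensional superalgebra $B$. One has $B=B_1\oplus\dots\oplus B_\ell\oplus J$, where $J$ is a nilpotent graded ideal and the $B_i$ are mutually annihilating simple superalgebras. Each $B_i$ is either $M_{r,r'}(F)$, with even part $M_r(F)\oplus M_{r'}(F)$, or $M_r(F+cF)$, with $c$ odd and $c^2=1$.

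**Exponent formula** [GZ4]. The number $\exp^\delta(G(B))$ is the largest total dimension of a set of components $B_i$ such that some multilinear central polynomial has a nonzero evaluation with an argument in each of these $G(B_i)$.

We need the exponent formula only for (b).

Extending $F$ extends the spaces of multilinear identities and multilinear central polynomials. It therefore changes neither $c_n^\delta$ nor the inclusions between varieties. So in proving (a) and (b) we assume that $F$ is algebraically closed.

## 2. The cycle lemma

A *type* is a sequence $\tau=(d_0;d_1,\dots,d_k)$ with sum $3$, where $d_0\in\{0,1,2\}$ and $d_1,\dots,d_k\in\{1,2\}$. Thus $k\ge1$, and at most one entry equals $2$. If there is such an entry, call its index $s$.

In $M_{k+2}(G)$, with matrix units $E_{pq}$ indexed by $0,\dots,k+1$, put
$$\varepsilon_0=E_{00}+E_{k+1,k+1},\qquad \varepsilon_i=E_{ii}\ \ (1\le i\le k),\qquad \alpha_i=E_{i,i+1}\ \ (0\le i\le k).$$
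If $s$ exists, also put $\eta_j=\gamma_j\varepsilon_s$ for $j\ge1$. Call the $\alpha_i$, the $\eta_j$, and those $\varepsilon_i$ with $d_i>0$ the *letters*. Let $T_\tau$ be the $G_0$-span of all nonempty products of letters.

There are six types. Three of them give
$$T_{(1;1,1)}=G_0\otimes\mathcal A_3,\qquad T_{(0;1,1,1)}=G_0\otimes\mathcal A_4,\qquad T_{(2;1)}=\mathcal A_5.$$
The others give, with $a\in G_0$,
$$T_{(0;1,2)}=\begin{pmatrix}0&G_0&G&G\\0&G_0&G&G\\0&0&G&G\\0&0&0&0\end{pmatrix},\quad
T_{(0;2,1)}=\begin{pmatrix}0&G&G&G\\0&G&G&G\\0&0&G_0&G_0\\0&0&0&0\end{pmatrix},\quad
T_{(1;2)}=\begin{pmatrix}a&G&G\\0&G&G\\0&0&a\end{pmatrix}.$$

These three map onto $\mathcal A_6,\mathcal A_7,\mathcal A_8$ by doubling row and column $s$. Replace an entry $g=g_0+g_1$ by
$$\begin{pmatrix}g_0&g_1\\g_1&g_0\end{pmatrix},\qquad \begin{pmatrix}g_0&g_1\end{pmatrix},\qquad \begin{pmatrix}g_0\\g_1\end{pmatrix},\qquad\text{or}\qquad g_0,$$
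according as it lies at $(s,s)$, elsewhere in column $s$, elsewhere in row $s$, or in neither. This map is multiplicative because $(gh)_0=g_0h_0+g_1h_1$ and $(gh)_1=g_0h_1+g_1h_0$, and because every product of entries $x_{pr}y_{rq}$ with $r\ne s$ has an even factor. Interchanging $g_0$ and $g_1$ in the off-diagonal entries of the last column maps $T_{(1;2)}$ onto $\mathcal A_9$ instead.

In particular, **a variety containing some $T_\tau$ contains one of $\mathcal A_3,\dots,\mathcal A_8$.**

Let $B$ be a superalgebra, $B^+=F1\oplus B$ its unitization, and $A=G(B)$. Identify each even $b\in B^+$ with $1\otimes b\in G(B^+)=G_01+A$.

**Lemma.** *Let $\tau$ be a type, and let $e_0,\dots,e_k$ be orthogonal even idempotents of $B^+$. Assume that:*

1. *$e_i\in B$ whenever $d_i>0$;*
2. *if $d_s=2$, there is an odd $c\in e_sBe_s$ with $c^2=e_s$;*
3. *the subspace $e_0Ae_1A\cdots e_kAe_0$ contains an element $w\ne0$ which, if $d_0=2$, commutes with $e_0Ae_0$.*

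*Then $T_\tau\in\operatorname{var}(A)$.*

**Proof.** Suppose that a multilinear identity $f$ of $A$ fails in $T_\tau$.

*Step 1: move a nonzero value to the corner.* Since $G_0$ is central, there are words $W_1,\dots,W_n$ in the letters such that $f(W_1,\dots,W_n)$ has a nonzero entry, say at $(p,q)$. Then
$$H=\alpha_0\cdots\alpha_{p-1}\,f(W_1,\dots,W_n)\,\alpha_q\cdots\alpha_k$$
has a nonzero entry in the corner $(0,k+1)$. Empty products are omitted.

Regard $H$ as a formal linear combination of words. Since $f$ is multilinear, these words are rearrangements of one another. One of them has a nonzero corner entry, so it contains each $\alpha_i$ exactly once and no $\eta_j$ twice. After renumbering the $\gamma_j$, every word of $H$ therefore consists of $\alpha_0,\dots,\alpha_k,\eta_1,\dots,\eta_m$, once each, and some letters $\varepsilon_i$. If $s$ does not exist, then $m=0$.

*Step 2: extract one coefficient.* Draw a cycle with vertices $0,\dots,k$. View $\alpha_i$ as an arrow from $i$ to $i+1$ modulo $k+1$, view $\varepsilon_i$ as a loop at $i$, and view $\eta_j$ as a loop at $s$. Call a word of $H$ a *tour* if its letters form a path from $0$ to $0$. A tour goes round the cycle exactly once.

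Let $\operatorname{sgn}W$ be the sign of the order in which the $\eta_j$ occur in $W$. Let $\mu_W$ be the coefficient of $W$ in $H$, and put
$$\lambda=\sum_{\text{tours }W}\mu_W\operatorname{sgn}W.$$
The $\varepsilon_i$ are orthogonal, so multiplying by $\varepsilon_0$ on both sides kills every word that is not a tour. Hence, as matrices,
$$\varepsilon_0H\varepsilon_0=\lambda\,\gamma_1\cdots\gamma_mE_{0,k+1}.$$
By Step 1, $\lambda\ne0$.

*Step 3: evaluate the same expression in $A$.* Choose $N$ so that $w$ involves only $\gamma_1,\dots,\gamma_N$. If $s$ exists, put $y_j=\gamma_{N+j}\otimes c$. These are anticommuting elements of $e_sAe_s$. Take any $a_i\in e_iAe_{i+1}$, where $e_{k+1}=e_0$, and substitute
$$\varepsilon_i\mapsto e_i,\qquad \alpha_i\mapsto a_i,\qquad \eta_j\mapsto y_j.$$
Every letter goes into $A$, so $H$ becomes $0$. After multiplying by $e_0$ on both sides, again only tours contribute.

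If $d_0\ne2$, the $y_j$ in a tour all stand between $a_{s-1}$ and $a_s$. Reordering them and dividing by $\lambda$ gives
$$a_0\cdots a_{s-1}\,y_1\cdots y_m\,a_s\cdots a_k=0\quad\text{for all choices of the }a_i.\tag{1}$$
For $m=0$ this reads $a_0\cdots a_k=0$.

If $d_0=2$, a tour $W$ becomes $Ya_0a_1Y'$, where $Y,Y'$ are products of $y_j$'s and $YY'=(\operatorname{sgn}W)\,y_1\cdots y_m$. Write $w$ as a sum of products $a_0a_1$ and add the corresponding evaluations. Since $w$ commutes with the $y_j$, dividing by $\lambda$ gives
$$y_1\cdots y_m\,w=0.\tag{2}$$

Each relation remains true with $m+1$ in place of $m$: replace $a_s$ by $y_{m+1}a_s$ in (1), or multiply (2) by $y_{m+1}$. So we may take $m$ even. Then $y_1\cdots y_m$ acts as the central element $g=\gamma_{N+1}\cdots\gamma_{N+m}$, with $g=1$ if $m=0$. As $w$ is a sum of products $a_0\cdots a_k$, either relation gives $gw=0$. This is impossible, because $w\neq0$ involves none of the generators in $g$. ∎

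## 3. Proof of (a)

We may assume that $\mathcal V$ is proper. Write $\mathcal V=\operatorname{var}(A)$, where $A=G(B)$, $B=B_1\oplus\dots\oplus B_\ell\oplus J$ and $J^\nu=0$.

If the even part of some $B_i$ contains $M_2(F)$, then $\mathcal A_1\in\mathcal V$. If some $B_i$ is $M_{1,1}(F)$, then $\mathcal A_2\in\mathcal V$. So assume that every $B_i$ is $F$ or $F+cF$.

*Step 1: find a central value.* We use the usual codimension count. Fix a homogeneous basis of $B$ made up of bases of the $B_i$ and of $J$. Let $b=(b_1,\dots,b_n)$ be a tuple of basis elements. For multilinear $f$, and $g_j\in G$ of the same parity as $b_j$, we have
$$f(g_1\otimes b_1,\dots,g_n\otimes b_n)=g_1\cdots g_n\otimes f_b,$$
where $f_b\in B$ is linear in $f$ and independent of the $g_j$. Thus $f$ is an identity exactly when all the $f_b$ vanish. Also, $f_b=0$ if at least $\nu$ entries of $b$ lie in $J$.

Define the *weight* of $b$ as the total dimension of the components $B_i$ that it meets. Only $O(n^\nu2^n)$ tuples have weight at most $2$ and fewer than $\nu$ entries in $J$. Indeed, once the components and the entries in $J$ are fixed, each remaining entry has at most two possible values.

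If $f_b$ vanished for all central $f$ and all $b$ of weight at least $3$, we would get $c_n^\delta(A)=O(n^\nu2^n)$, contrary to hypothesis. So there is a nonzero central element
$$z=f(\bar x_1,\dots,\bar x_n),\qquad \bar x_j=g_j\otimes b_j,$$
with $b$ of weight at least $3$.

*Step 2: read off a type.* Let $u_i$ be the unit of $B_i$. Put $u_0=1-u_1-\dots-u_\ell\in B^+$ and $B_0=0$. Since $z$ commutes with all the $u_i$,
$$z=\sum_{i=0}^{\ell}u_izu_i.$$
Choose $r$ with $u_rzu_r\ne0$, and set $e_0=u_r$ and $d_0=\dim B_r$.

The components met by $b$, other than $B_r$, have total dimension at least $3-d_0$. Choose some of them, and label each by a positive integer not exceeding its dimension, so that the labels sum to $3-d_0$.

Some monomial $M=\bar x_{\sigma(1)}\cdots\bar x_{\sigma(n)}$ has $e_0Me_0\ne0$. Mark in $M$ one factor from each chosen component. Let $e_1,\dots,e_k$ be the units of these components in the order of the marks, and let $d_1,\dots,d_k$ be their labels. Then $\tau=(d_0;d_1,\dots,d_k)$ is a type, and conditions 1 and 2 of the Lemma hold.

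Inserting $e_i$ before the $i$-th marked factor does not change $M$. Since the $e_i$ are orthogonal, it follows that
$$e_0Me_0\in e_0Ae_1A\cdots e_kAe_0.\tag{3}$$

If $d_0\ne2$, take $w=e_0Me_0$. If $d_0=2$, then $k=1$, so (3) holds for every monomial with the same $e_1$. In that case take $w=e_0ze_0$, which commutes with $e_0Ae_0$ because $z$ is central.

The Lemma gives $T_\tau\in\mathcal V$. Hence $\mathcal V$ contains one of $\mathcal A_3,\dots,\mathcal A_8$. ∎

## 4. The converse

**Proof of (b).** We first show that each $\mathcal A_i$ with $i\ge3$ generates the same variety as the corresponding $T_\tau$. This is clear for $i=3,4,5$.

For $i=6,7,8,9$, we saw that $\mathcal A_i$ is a quotient of $T_\tau$. For the other inclusion, apply the Lemma to the Grassmann envelope $\mathcal A_i$. Let $e_0$ be the sum of the first and last diagonal matrix units, let $e_1,\dots,e_k$ be the units of the inner diagonal blocks, and let $c=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in the $2\times2$ block. Numbering rows from $1$ as in Section 1, take $w$ to be, respectively,
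$$E_{12}E_{23}E_{35},\qquad E_{12}E_{24}E_{45},\qquad E_{12}E_{24},\qquad E_{12}(\gamma_1E_{24}).$$
In particular, $\operatorname{var}(\mathcal A_8)=\operatorname{var}(T_{(1;2)})=\operatorname{var}(\mathcal A_9)$.

Next we compute the exponents. Since $G\cong G(F+cF)$, the algebra $T_\tau$ is the Grassmann envelope of the superalgebra obtained by writing $F$ for $G_0$ and $F+cF$ for $G$ in its entries. The simple components of this superalgebra have units $\varepsilon_i$, for $d_i>0$, and total dimension $3$.

Let $h$ be a product of $k+1$ triple commutators $[[x,y],z]$ in disjoint variables. Triple commutators vanish on $G$, so their values on $T_\tau$ are strictly upper triangular. Thus $h$ takes values in $GE_{0,k+1}$. For $x\in T_\tau$ we have
$$[gE_{0,k+1},x]=[g,x_{00}]E_{0,k+1}.$$
Hence $h$ is central if $d_0\le1$, and $[h,x]$ is central if $d_0=2$.

Evaluate the factors of $h$ as
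$$[[\alpha_i,\varepsilon_i],\varepsilon_i]=\alpha_i\qquad(0\le i\le k),$$
using $\varepsilon_1$ instead of $\varepsilon_0$ if $d_0=0$. This involves every component and gives $h=E_{0,k+1}\neq0$. If $d_0=2$, replace $\alpha_0$ by $\gamma_1\alpha_0$ and put $x=\eta_2$, which gives $[h,x]=2\gamma_1\gamma_2E_{02}\ne0$. By the exponent formula, $\exp^\delta(T_\tau)=3$.

Finally, $\mathcal A_1$ and $\mathcal A_2$ have the classical central polynomials
$$[x_1,x_2][x_3,x_4]\pm[x_3,x_4][x_1,x_2],$$
with $+$ for $\mathcal A_1$ and $-$ for $\mathcal A_2$, and these are not identities. The exponent formula, applied to the simple superalgebras $M_2(F)$ and $M_{1,1}(F)$, gives $4$ in both cases.

The last assertion of (b) follows from these values and (a). ∎

**Proof of (c).** That triangular algebras have no proper central polynomials is known [GZ3], and so is the resulting failure of monotonicity of $c_n^\delta$ [CV, Remark 3.4]. Here is the argument in the form we need.

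Let $R$ be a unital algebra and $n\ge2$. Central elements of $UT_n(R)$ have the form $rI$. Let $f$ be a central polynomial of $UT_n(R)$. Then
$$f(r_1E_{11},r_2E_{11},\dots)=f(r_1,r_2,\dots)E_{11}$$
has this form, so $f$ is an identity of $R$. Every value of $f$ on $UT_n(R)$ therefore has zero diagonal. Being of the form $rI$, it is zero. Hence $\exp^\delta(UT_n(R))=0$.

Now $\mathcal A_3\subset UT_4(F)$, and any algebra $A$ embeds in $UT_2(F1\oplus A)$, which is PI if $A$ is. ∎
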